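# A short proof of the McKee–Smyth classification of nonsymmetric cyclotomic matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** McKee and Smyth classified the connected, symmetrizable, nonsymmetric integer matrices with all eigenvalues in $[-2,2]$. Their proof rests on two earlier classifications. We give a direct proof using only elementary linear algebra. An explicit formula adds a row and a column whenever a divisibility condition holds. When the formula no longer applies, two short arguments determine the matrix.

## 1. Introduction

An integer matrix $A=(a_{ij})$ is *symmetrizable* if $S=D^{-1}AD$ is symmetric for some $D=\operatorname{diag}(d_i)$ with all $d_i>0$. Its *vertices* are its indices, and its *edges* are the pairs $ij$ with $i\ne j$ and $a_{ij}\neq0$. We call $A$ *cyclotomic* if it is symmetrizable, its graph is connected, and its eigenvalues lie in $[-2,2]$. It is *maximal* if it is not contained, as a principal submatrix, in a larger cyclotomic matrix.

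The matrices *equivalent* to $A$ are $\pm P^{T}AP$, where $P$ is a signed permutation matrix. *Switching* at a vertex means negating its row and its column.

### The matrices

**Doubles.** Put

$$
\Delta_k(H)=\begin{pmatrix}H&kI\\ I&-H\end{pmatrix},\qquad
E=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
F=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
C=\begin{pmatrix}0&F\\F&0\end{pmatrix}.
$$

**Ladders.** Let $u=(1,1)^T$, $v=(1,-1)^T$, $r\ge1$ and $a,b>0$. Define the block tridiagonal matrix

$$
\Lambda_r(a,b)=
\begin{pmatrix}
0&a\,u^T&&&\\
\tfrac2a u&0&vu^T&&\\
&uv^T&\ddots&\ddots&\\
&&\ddots&0&\tfrac2b v\\
&&&b\,v^T&0
\end{pmatrix}.
$$

Its blocks are indexed by $\{0\},\{1,1'\},\dots,\{r,r'\},\{\infty\}$. Consecutive pairs are joined by $vu^T$ above the diagonal and $uv^T$ below it. To obtain $\Lambda_r^+(a)$, delete $\infty$ and replace the zero diagonal block at $\{r,r'\}$ by $vv^T$.

**Theorem** (McKee–Smyth [6, Theorem 1]). *Up to equivalence, the maximal nonsymmetric cyclotomic matrices are those in the following table. They all satisfy $A^2=4I$. Every nonsymmetric cyclotomic matrix is contained in a maximal one.*

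| Matrix | Order $n$ | Name in [6] |
|---|---|---|
| $\Delta_4((0))$ | $2$ | $\widetilde A_1'$ |
| $\Delta_3((1))$ | $2$ | $A_2^{\pm}$ |
| $\Delta_3(E)$ | $4$ | $O_4'$ |
| $\Delta_2(F)$ | $4$ | $O_4^{\pm}$ |
| $\Delta_2(C)$ | $8$ | $S_8^-$ |
| $\Lambda_r(2,2)$, $r\ge1$ | $2r+2$ | $L_n$ |
| $\Lambda_r(2,1)$, $r\ge1$ | $2r+2$ | $L_n'$ |
| $\Lambda_r(1,1)$, $r\ge2$ | $2r+2$ | $L_n^T$ |
| $\Lambda_r^+(1)$, $r\ge1$ | $2r+1$ | $L_n^+$ |
| $\Lambda_r^+(2)$, $r\ge1$ | $2r+1$ | $(L_n^+)^T$ |

### Previous work

Smith [7] classified the graphs with spectral radius at most $2$. McKee and Smyth [5] extended this to symmetric integer matrices, using root systems. Taylor [8] and Greaves [1, 2] treated Hermitian matrices over quadratic integer rings.

The only earlier proof of the Theorem that I know is the one in [6]. (Symmetrizable matrices are also treated in the book [4], whose text I have not been able to consult.) That proof uses [5], and takes the possible symmetrizations $S$ from Greaves's classification over real quadratic rings [2]. It then recovers $A$ from $S$. Most of the difficulty therefore lies in [2], where the case $\mathbb Z[\sqrt3]$ is settled by computation and the case $\mathbb Z[\sqrt2]$ by adapting the classification in [1].

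### What is new

The proof below uses no earlier classification, no root systems, no excluded subgraphs and no computer. Its main tool, Lemma 1, reduces the problem to matrices with very restricted vertex degrees. An anticommutation relation then gives the five doubles, and a two-term recurrence gives the ladders. The proof also yields the exact order of the smallest maximal matrix containing a given one (Section 6).

Some ingredients are known. The degree bound and its use to prove maximality appear in the works above. Extending a matrix through Gram vectors for both $2I+S$ and $2I-S$ is an idea used by Taylor [8] for particular configurations. Lemma 1 does this by one formula, which may be viewed as an integral, rank-one version of Halmos's unitary dilation [3]. No result from these papers is assumed.

## 2. Two basic facts

Let $A$ be cyclotomic, with $S=(s_{ij})$ and $D$ as above. Then $a_{ij}=s_{ij}d_i/d_j$, so $s_{ii}=a_{ii}$ and $s_{ij}^2=a_{ij}a_{ji}$ are integers. Put

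$$
M=4I-S^2,\qquad N=4I-A^2=DMD^{-1}.
$$

The matrix $M$ is positive semidefinite, and $N$ is integral. With $e_i$ the standard basis vectors, the *degree* of $i$ is the integer

$$
\deg i=\|Se_i\|^2=\sum_j a_{ij}a_{ji}=4-M_{ii}=4-N_{ii}.
$$

A zero diagonal entry in a positive semidefinite matrix forces its whole column to vanish. Hence:

**(F1)** *Every vertex has degree at most $4$. If $\deg i=4$, then $S^2e_i=4e_i$.*

Call an edge $ij$ *heavy* if $d_i\ne d_j$, or equivalently if $a_{ij}\ne a_{ji}$. If $d_i>d_j$, then $|a_{ij}|>|a_{ji}|\ge1$, while $a_{ij}a_{ji}\le4$. Hence:

**(F2)** *On a heavy edge with $d_i>d_j$, there is $k\in\{2,3,4\}$ such that*

$$
(a_{ij},a_{ji})=\pm(k,1),\qquad s_{ij}=\pm\sqrt k,\qquad d_i/d_j=\sqrt k.
$$

*All other entries of $S$ equal those of $A$, and so are integers.*

## 3. Bordering

Call a vertex $i$ *extendable* if $N_{ii}>0$ and either row $i$ or column $i$ of $N$ is divisible by $N_{ii}$. Call a cyclotomic matrix *saturated* if it has no extendable vertex. This property is invariant under equivalence. Finally, put

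$$
\kappa(A)=\operatorname{rank}(2I+A)+\operatorname{rank}(2I-A).
$$

**Lemma 1.** *Every cyclotomic matrix is contained in a saturated one with the same value of $\kappa$.*

*Proof.* Suppose that $i$ is extendable, and let $m=N_{ii}$. Choose $(\alpha,\beta)=(m,1)$ or $(1,m)$ so that $\alpha$ divides column $i$ of $N$ and $\beta$ divides row $i$. Define

$$
A'=\begin{pmatrix}A&Ne_i/\alpha\\ e_i^TN/\beta&c\end{pmatrix},
\qquad c=-\frac{(AN)_{ii}}m=-\frac{(NA)_{ii}}m .
$$

One of the two expressions for $c$ shows that it is an integer. So $A'$ is integral. It is connected, because the new vertex is adjacent to $i$. With $D'=D\oplus(d_i\sqrt{\alpha/\beta})$ we obtain the symmetric matrix

$$
S'=D'^{-1}A'D'=\begin{pmatrix}S&Me_i/\sqrt m\\ e_i^TM/\sqrt m&c\end{pmatrix}.
$$

For $\varepsilon=\pm1$, put $G=2I+\varepsilon S$ and $w=\varepsilon(2I-\varepsilon S)e_i/\sqrt m$. Since $(SM)_{ii}=(AN)_{ii}$, we have

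$$
Gw=\varepsilon Me_i/\sqrt m,\qquad
w^TGw=e_i^T(2I-\varepsilon S)Me_i/m=2+\varepsilon c .
$$

These equations say that

$$
2I+\varepsilon S'=\begin{pmatrix}I\\ w^T\end{pmatrix}G\begin{pmatrix}I&w\end{pmatrix}.
$$

Thus $2I+\varepsilon S'$ is positive semidefinite and has the same rank as $G$. So $A'$ is cyclotomic and $\kappa(A')=\kappa(A)$.

The order of any matrix $A$ is at most $\kappa(A)$, because $(2I+A)+(2I-A)=4I$. Our construction increases the order and preserves $\kappa$, so it can be repeated only finitely often. ∎

We need just three consequences of saturation.

**Lemma 2.** *In a saturated matrix:*

*(a) no vertex has degree $3$;*

*(b) every vertex on a heavy edge has degree $4$;*

*(c) there are no distinct vertices $i,j$ with $Me_i=2(e_i-e_j)$.*

*Proof.* In each case a counterexample $i$ would be extendable.

(a) Here $N_{ii}=1$.

(b) By (a) and (F2), a counterexample has degree $2$, so $N_{ii}=2$. Row $i$ and column $i$ of $A$ each have just one nonzero entry, and one of these two entries is $\pm2$. The corresponding row or column of $N=4I-A^2$ is even.

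(c) Row $i$ and column $i$ of $N$ vanish outside positions $i,j$. Also $N_{ii}=2$ and $N_{ij}N_{ji}=M_{ij}^2=4$. So that row or that column is even. ∎

## 4. Disjoint heavy edges give a double

**Proposition 3.** *Let $A$ be saturated and nonsymmetric, with no vertex on two heavy edges. Then $A$ is equivalent to one of the five doubles in the table.*

*Proof.* If some heavy edge has $k=4$, it accounts for the whole degree of both its ends. By connectedness, $A$ is then equivalent to $\Delta_4((0))$.

Otherwise write $S=B+T$, where $T$ consists of the entries on heavy edges and $B$ is integral. The nonzero entries of $T$ are $\pm\sqrt2$ or $\pm\sqrt3$. Since the heavy edges are disjoint, $T^2$ is diagonal and integral. We claim that

$$
BT+TB=0. \tag{1}
$$

If neither $i$ nor $j$ lies on a heavy edge, the $(i,j)$ entry is zero because row $i$ and column $j$ of $T$ vanish. Otherwise $(S^2)_{ij}=4\delta_{ij}$, by Lemma 2(b) and (F1). The $(i,j)$ entry of $BT+TB=S^2-B^2-T^2$ is then an integer. It also lies in $\mathbb Z\sqrt2+\mathbb Z\sqrt3$, so it is zero. This proves (1).

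By (1), the diagonal matrix $T^2$ commutes with $B$, and hence with $S$. As $S$ is connected, $T^2=kI$ with $k\in\{2,3\}$. Thus the heavy edges form a perfect matching $i\leftrightarrow i'$. In particular all degrees are $4$, and $A^2=4I$. Switch so that the heavy edges are positive. Then (1) reads

$$
B_{i'j'}=-B_{ij}.
$$

Choose a vertex with $d_i$ greatest, and let $X$ be its connected component in $B$. The values $d_i$ are constant on $X$. The set $X'$ of partners is also a component of $B$, and by (F2) its values $d_i$ are smaller by the factor $\sqrt k$. So $X$ and $X'$ are disjoint. No edge of $S$ leaves $X\cup X'$, so there are no other vertices. Therefore

$$
A=\Delta_k(H),\qquad H^2=(4-k)I,
$$

where $H=B|_X$ is connected, symmetric and integral.

Replacing $H$ by an equivalent matrix gives an equivalent double. For signed permutations this is clear, and $\Delta_k(-H)$ is obtained from $-\Delta_k(H)$ by switching at every vertex of $X'$.

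If $k=3$, then $H$ is a connected symmetric signed permutation matrix. So $H=\pm(1)$ or $H=\pm E$.

If $k=2$, each row of $H$ has exactly two nonzero entries, both $\pm1$. Distinct rows are orthogonal, so their supports are equal or disjoint.

- Suppose $H_{xx}\ne0$ for some $x$, and let row $x$ have support $\{x,y\}$. The support of row $y$ contains $x$, so it is also $\{x,y\}$. Thus $H$ has order $2$. Orthogonality gives $H_{yy}=-H_{xx}$, so $H$ is equivalent to $F$.
- Suppose the diagonal is zero. The rows of the two neighbours of a vertex $x$ have a common support $\{x,y\}$, so $H$ is a $4$-cycle. By orthogonality its edge signs have product $-1$, so $H$ is equivalent to $C$. ∎

## 5. Adjacent heavy edges give a ladder

For distinct vertices $0,1,1',\dots,r,r'$, we use the orthonormal vectors

$$
q_0=e_0,\qquad p_j=\frac{e_j+e_{j'}}{\sqrt2},\qquad q_j=\frac{e_j-e_{j'}}{\sqrt2}\qquad(1\le j\le r).
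$$

In these coordinates, the symmetric ladders are determined by

$$
Sq_{j-1}=2p_j,\qquad Sp_j=2q_{j-1}\qquad(1\le j\le r), \tag{2}
$$

together with one of two endings:

$$
Sq_r=2q_r\qquad\text{for }S=\Lambda_r^+(\sqrt2), \tag{3}
$$

$$
Sq_r=2e_\infty,\quad Se_\infty=2q_r\qquad\text{for }S=\Lambda_r(\sqrt2,\sqrt2). \tag{4}
$$

**Proposition 4.** *Let $A$ be saturated, with some vertex on two heavy edges. Then $A$ is equivalent to one of the ladders in the table.*

*Proof.* Among the vertices on two heavy edges, choose one with $d_i$ greatest and call it $0$. By (F1) and (F2), it has degree $4$, and after switching $Se_0=\sqrt2(e_1+e_{1'})$ for two other vertices $1,1'$. Since $S^2e_0=4e_0$, relations (2) hold with $r=1$.

Allowing switchings, take a longest chain of distinct vertices $0,1,1',\dots,r,r'$ that starts at this vertex and satisfies (2).

*Determining $S$.* The vectors $q_0,p_1,\dots,q_{r-1},p_r$ span an $S$-invariant subspace orthogonal to $q_r$. As $S$ is symmetric, $z=Sq_r/\sqrt2$ is also orthogonal to this subspace. Hence

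$$
z=c(e_r-e_{r'})+y,
$$

where $y$ is supported outside the chain. Moreover,

$$
Se_r=\sqrt2\,q_{r-1}+z,\qquad Se_{r'}=\sqrt2\,q_{r-1}-z .
$$

It follows that $c=s_{rr}$ is an integer, that the entries of $y$ have integer squares, and that

$$
\deg r=\deg r'=2+\|z\|^2 .
$$

If $z=0$, then $Mp_r=0$ and $Mq_r=4q_r$. This gives $Me_r=2(e_r-e_{r'})$, contrary to Lemma 2(c). Lemma 2(a) excludes $\|z\|^2=1$. So by (F1),

$$
\|z\|^2=2c^2+\|y\|^2=2,\qquad S^2q_r=4q_r .
$$

Switching outside the chain preserves (2), so we may take $y$ to have nonnegative entries. There are three possibilities.

- $z=e_t+e_{t'}$ for two new vertices $t,t'$. Then $p_{r+1}=z/\sqrt2$ satisfies $Sq_r=2p_{r+1}$ and $Sp_{r+1}=2q_r$. This lengthens the chain, a contradiction.
- $z=\pm(e_r-e_{r'})$, that is, $Sq_r=\pm2q_r$. Negating $A$ and switching at $j,j'$ for all odd $j$ preserves (2) and reverses this sign. So we may assume (3).
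- $z=\sqrt2\,e_\infty$ for a new vertex $\infty$. Then (4) holds.

In the last two cases, the vertices found span an $S$-invariant subspace. By connectedness there are no others. So $S=\Lambda_r^+(\sqrt2)$ or $S=\Lambda_r(\sqrt2,\sqrt2)$.

*Determining $A$.* The values $d_i$ on $1,1',\dots,r,r'$ are all equal. Indeed, these vertices are connected by edges with $s_{ij}=\pm1$, unless $S=\Lambda_1(\sqrt2,\sqrt2)$. In that case every vertex lies on two heavy edges, and the choice of $0$ gives $d_1=d_{1'}=d_0/\sqrt2$.

Scale $D$ so that the common value is $1$. Then $A=\Lambda_r^+(a)$ or $A=\Lambda_r(a,b)$, where $a=\sqrt2\,d_0$ and $b=\sqrt2\,d_\infty$ lie in $\{1,2\}$ by (F2). In the second case $\infty$ lies on two heavy edges, so $a\ge b$. If also $r=1$, we have just seen that $a=2$. This leaves exactly the ladders in the table. ∎

## 6. Proof of the Theorem

Every matrix in the table is integral, connected and nonsymmetric. Each double is symmetrized by $D=\sqrt k\,I\oplus I$, and its square is $4I$ because $H^2=(4-k)I$. Each ladder is symmetrized by taking $d_0=a/\sqrt2$, $d_\infty=b/\sqrt2$ when $\infty$ is present, and all other $d_i=1$. Its square is $4I$ by (2)–(4).

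The listed matrices are therefore cyclotomic, with all degrees equal to $4$. A larger connected symmetrizable matrix containing one of them would have a vertex of degree greater than $4$. By (F1), they are maximal.

Conversely, let $A$ be any nonsymmetric cyclotomic matrix. By Lemma 1 it is contained in a saturated matrix $\widehat A$, which is again nonsymmetric. By Propositions 3 and 4, $\widehat A$ is equivalent to a matrix in the table, and so is maximal. If $A$ is itself maximal, then $A=\widehat A$. ∎

The proof also sharpens the last assertion of the Theorem.

**Corollary 5.** *Let $A$ be a nonsymmetric cyclotomic matrix of order $n$, with exactly $t$ eigenvalues in $(-2,2)$, counted with multiplicity. The least order of a maximal cyclotomic matrix containing $A$ is $n+t$.*

*Proof.* Since $A$ is diagonalizable, $\kappa(A)=n+t$. Any maximal matrix $B$ containing $A$ satisfies $B^2=4I$, so its order is $\kappa(B)$. Passing to a submatrix cannot increase rank, so $\kappa(B)\ge\kappa(A)$. By Lemma 1, equality holds for $B=\widehat A$. ∎
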